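\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Sharp Exponents for Rank Reduction in Matroids\\ of Bounded Cogirth--Strength Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rank-$p$ reduction asks for the cheapest way to lower the rank of a weighted matroid by $p$ through deletions.
Cong, Xu, and Zhao solved it in $n^{(2d-1)p+O(1)}$ time on $n$ elements when every restriction has cogirth at most $d$ times its strength.
Under the same hypothesis, and for fixed $p$ and $d$, we list all optimal solutions deterministically in $n^{dp+O(1)}$ time.
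This is best possible for integer $d\ge2$: there can be $\binom n{dp}$ optimal solutions, and finding even one can require $\Omega(n^{(d-1)p})$ oracle queries.

Our main result is that $d$ no longer multiplies $p$ when the ratio is bounded for all weights.
For integer $d\ge2$, such a matroid of rank $r$ has $O(r^{p+d}n^{d-1})$ optimal solutions, and they can be listed deterministically in $r^pn^{O(d^2)}$ time.
Uniform matroids show that there can be $\binom n{p+d-1}$ of them.
Thus the optimal bound for minimum $k$-cuts in graphs extends, up to an additive constant in the exponent, to every class of bounded weighted ratio.
For quasi-graphic matroids, the running time drops from $n^{3p+O(1)}$ to $r^pn^{O(1)}$.
\end{abstract}

\section{Introduction}

Fix a matroid $M$ of rank $r$ on an $n$-element set $E$, with weights $w:E\to\mathbb R_{\ge0}$.
\emph{Rank-$p$ reduction}~\cite{JV} is the problem of deleting a set of least weight so that the rank drops by $p$ or more.
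We denote the optimum by $\lambda_p(M)$.
The graphic case is minimum $(p+1)$-cut.
The problem has the relaxation
\begin{equation}\label{eq:lp}
\lambda_p^*(M):=\min\Bigl\{\sum_{e\in E}w_ex_e \;\Bigm|\; x\in[0,1]^E,\ \sum_{e\in B}x_e\ge p\text{ for every base }B\Bigr\}.
\end{equation}
For $p=1$, these two values are the \emph{cogirth} $\lambda_w(M)$ and the \emph{strength} $\sigma_w(M)$.
One can bound their ratio for a fixed weight function or for all of them:
\begin{itemize}
\item[(F)] for the given $w$, every restriction $N$ of $M$ of positive rank has $\lambda_w(N)\le d\,\sigma_w(N)$;
\item[(W)] for every $w\ge0$, we have $\lambda_w(M)\le d\,\sigma_w(M)$.
\end{itemize}
Condition (W) says that the weighted cogirth--strength ratio is at most $d$, and it implies (F).

Cong, Xu, and Zhao~\cite{CXZ} proved that under (F) the gap of~\eqref{eq:lp} is at most $d$, and an optimum can be found in $n^{(2d-1)p+O(1)}$ time.
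Graphs satisfy (W) with $d=2$, so this gives the exponent $3p+O(1)$, whereas algorithms designed for graphs achieve $p+O(1)$.
We ask what the right coefficient of $p$ is under each hypothesis.

\paragraph{Previous work.}
For minimum $k$-cut in a graph on $v$ vertices, random contraction~\cite{KS} and tree packing~\cite{CQX} first led to running times of the form $v^{2k+O(1)}$.
Gupta, Harris, Lee, and Li~\cite{GHLL} showed that, for fixed $k$, there are only $O(v^k)$ minimum $k$-cuts, and that random contraction finds them in $\widetilde O(v^k)$ time.
Li and Vaughn~\cite{LV} obtained $v^{k+O(1)}$ deterministically, and Vaughn~\cite{V} improved this to $\widetilde O(v^{k-1})$.
These results rest on a linear bound for the number of light cuts, whose proof works with vertex sets.

For matroids, the contraction method goes back to Karger~\cite{Karger}, and Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} extended it to polymatroids.
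Cong, Xu, and Zhao~\cite{CXZ2} derandomized it, with an exponent of order $dp$ for rank-$p$ reduction.
Their later paper~\cite{CXZ} has the best general bound we know of.
It also shows that quasi-graphic matroids satisfy (W) with $d=2$.
For unit weights, it shows that $(k,\ell)$-count matroids of hypergraphs with $0\le\ell\le k$ and edge size at most $s$ satisfy (F) with $d=ks$.

\paragraph{Our contributions.}
For listing all optimal solutions, the coefficient of $p$ is exactly $d$ under (F) and exactly $1$ under (W).
In the following, $p$ and $d$ are fixed.
\begin{itemize}
\item Under (F), all optimal solutions can be listed deterministically in $n^{dp+O(1)}$ time, without knowing $d$ (Theorem~\ref{thm:fixed}).
For the count matroids above, this replaces $n^{(2ks-1)p+O(1)}$ by $n^{ksp+O(1)}$.
\item Under (W) with integer $d\ge2$, there are $O(r^{p+d}n^{d-1})$ optimal solutions.
They can be listed in $r^{p+d}n^{d+O(1)}$ randomized time, or in $r^pn^{O(d^2)}$ deterministic time (Theorem~\ref{thm:all}).
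For quasi-graphic matroids this is $r^pn^{O(1)}$, and only an independence oracle is needed.
\item For integer $d\ge2$, there can be $\binom n{dp}$ optimal solutions under (F) and $\binom n{p+d-1}$ under (W).
Under (F), finding one of them can require $\Omega(n^{(d-1)p})$ queries (Appendix~\ref{app:sharp}).
\end{itemize}
Two gaps remain.
For finding a single optimum under (F), the coefficient lies between $d-1$ and $d$.
Under (W), the additive term in the counting exponent lies between $d-1$ and $2d-1$.
The constants hidden in Theorem~\ref{thm:all} are very large, and for graphs we do not improve on~\cite{V}.

Theorem~\ref{thm:fixed} refines the base-packing enumeration of~\cite{CQX,CXZ}.
For Theorem~\ref{thm:all}, we follow~\cite{GHLL} in running contraction in continuous time and deriving a differential inequality.
Our replacement for their bound on light cuts is a structural lemma on the dual matroid (Lemma~\ref{lem:dense}).
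The deterministic algorithm branches on one cocircuit at a time, as~\cite{V} does with light cuts.

\section{Preliminaries}

We use the terminology of~\cite{Oxley} and write $\rk$ for the rank function.
Put $\rk(X\mid Z):=\rk(X\cup Z)-\rk(Z)$.
A set $X$ is \emph{independent modulo $Z$} if $\rk(X\mid Z)=|X|$.
The \emph{corank} of $X$ is $r-\rk(X)$, and its \emph{cost} is $w(E\setminus X)$.
The strength equals the least ratio of cost to corank over all proper flats.

The matroid is given by an independence oracle, and running times omit factors polynomial in the bit length of $w$.
Deleting the elements of weight zero, and lowering $p$ by the rank lost, changes neither $\lambda_p$ nor $\lambda_p^*$.
We therefore assume that $M$ is loopless, that the input weights are positive, and that $1\le p\le r$.
The optimal solutions are then the complements of the cheapest flats of corank $p$, which we call \emph{optimal flats}.

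\begin{lemma}[{\cite{CXZ}}]\label{lem:lp}
Under \textup{(F)}, we have $\lambda_p\le d\lambda_p^*$.
For any $M$, one can compute in polynomial time a distribution supported on at most $n$ bases $B$ such that
\begin{equation}\label{eq:average}
\Ex|B\cap A|\le p\cdot\max\{1,\ w(A)/\lambda_p^*\}\qquad\text{for every }A\subseteq E.
\end{equation}
\end{lemma}

The distribution is an optimal solution of the dual of~\eqref{eq:lp}, divided by its total base weight $\beta\ge\lambda_p^*/p$.
Dual feasibility gives $\Ex|B\cap A|\le p+(w(A)-\lambda_p^*)/\beta$, which implies~\eqref{eq:average}.

For $\mu>0$, call a flat $G$ \emph{$\mu$-strong} if $w(G\setminus X)\ge\mu(\rk(G)-\rk(X))$ for all $X\subseteq G$.
The \emph{$\mu$-core} of a flat $H$ is the largest maximizer of the supermodular function $g(X):=w(X)-\mu\rk(X)$ over $X\subseteq H$.
It is computable in polynomial time by submodular minimization~\cite{Schrijver}.

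\begin{lemma}\label{lem:core}
The $\mu$-core $H^\circ$ of a flat $H$ is a $\mu$-strong flat, it contains every $\mu$-strong flat inside $H$, and $w(H\setminus H^\circ)\le\mu(\rk(H)-\rk(H^\circ))$.
\end{lemma}

\begin{proof}
Taking the closure does not decrease $g$, so $H^\circ$ is a flat.
Comparing $g(H^\circ)$ with $g(X)$ for $X\subseteq H^\circ$, and with $g(H)$, gives the first and last claims.
If $G\subseteq H$ is $\mu$-strong, then $g(G\cup H^\circ)\ge g(H^\circ)+g(G)-g(G\cap H^\circ)\ge g(H^\circ)$, so $G\subseteq H^\circ$.
\end{proof}

\begin{lemma}\label{lem:minor}
Suppose $M$ satisfies \textup{(W)}.
For every minor $N$ of positive rank and all weights $w\ge0$ on $N$, some cocircuit of $N$ has weight at most $d\,w(E(N))/\rk(N)$.
\end{lemma}

\begin{proof}
Write $N=M/I\setminus D$ with $I$ independent and $D$ coindependent.
Extend $w$ by zero on $D$ and by a very large value on $I$.
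The flat $\cl(I)$ shows that $\sigma_w(M)\le w(E(N))/\rk(N)$.
So $M$ has a cocircuit $C$ of at most $d$ times this weight, and $C$ avoids $I$.
Then $C\setminus D$ meets every base of $N$, and hence contains a cocircuit of $N$.
\end{proof}

A cocircuit of a contraction of $N$ is a cocircuit of $N$.
Hence the lemma shows that (W) passes to minors, and in particular that it implies (F).

\section{Rank-\texorpdfstring{$p$}{p} reduction with fixed weights}

The algorithm of~\cite{CXZ} guesses twice: first the elements of a base that lie outside the optimal flat, and then elements that complete the flat.
We show that each expensive guess of the second kind saves one of the first kind.

\subsection{Growing a strong flat}

An \emph{$\eps$-net} of a set system is a set that meets every member containing at least an $\eps$ fraction of the points.
Consider a system on $m$ points whose traces on any $z$ points number $O(z^c)$ and can be listed in $O(z^{c+1})$ time.
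Then an $\eps$-net of size $O((c/\eps)\log(c/\eps))$ is computable deterministically in $(c/\eps)^{O(c)}m$ time~\cite{CM,BCM}.
This applies to the flats of a rank-$c$ matroid, whose traces are closures of sets of size at most $c$.
For weighted points, replace each $e$ by $\lceil nw_e/w(E)\rceil$ copies and halve $\eps$.

\begin{lemma}\label{lem:grow}
Let $a\ge1$ be an integer and $\mu:=1/(8a)$.
Given a flat $P$ of corank at most $2a+1$, one can compute in $(2a)^{O(a)}n^{O(1)}$ time a list $\mathcal L(P)$ of $(2a)^{O(a)}$ flats with the following property.
For every $\mu$-strong flat $G$ of cost at most $a+1$, the list contains $\cl(P\cup G)$.
\end{lemma}

\begin{proof}
Start at $Q=P$.
At a flat $Q\ne E$, compute a weighted $1/(17a^2)$-net for the flats of $M/Q$, and branch to $\cl(Q+e)$ for each $e$ in the net.
The depth is at most $2a+1$.
List all flats visited.

Suppose $P\subseteq Q\subsetneq\cl(P\cup G)$.
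Then $G\not\subseteq Q$, so $w(G\setminus Q)\ge\mu$, while $w(E\setminus Q)\le w(G\setminus Q)+a+1$.
Thus $\cl(P\cup G)\setminus Q$ carries at least a fraction $\mu/(\mu+a+1)\ge1/(17a^2)$ of the weight of $M/Q$.
It therefore meets the net, and some branch moves to a larger flat inside $\cl(P\cup G)$.
\end{proof}

\subsection{Enumeration from the LP gap}

\begin{theorem}\label{thm:fixed}
Let $a$ be the least integer with $p\lambda_p/\lambda_p^*\le a+\frac12$.
Then $M$ has at most $(2a)^{O(a)}n^a$ optimal flats.
They can be listed deterministically in $(2a)^{O(a)}n^{a+O(1)}$ time, without knowing $a$.
\end{theorem}

\begin{proof}
The optimal flats are the cheapest hyperplanes of the truncation of $M$ to rank $r-p+1$.
A proper flat $X$ of the truncation is a flat of $M$ of some corank $c\ge p$.
Giving the value $p/c$ to each element outside $X$ is feasible for~\eqref{eq:lp}, so $X$ costs at least $c\lambda_p^*/p$.
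Hence the truncation has strength at least $\lambda_p^*/p$.
After passing to the truncation and scaling, we may assume that $p=1$, $\sigma_w(M)=1$, and $\lambda_w(M)\le a+\frac12$.
Every flat now costs at least its corank.

Put $\mu:=1/(8a)$.
For each base $B$ in the support of the distribution of Lemma~\ref{lem:lp}, and for $f=1,\ldots,a$, go through all of the following choices.
\begin{enumerate}
\item Choose $S\subseteq B$ with $|S|\le a-f+1$.
\item Choose a hyperplane $H\in\mathcal L(\cl(B\setminus S))$ of cost at most $a+1$, and let $G'$ be its $\frac12$-core.
\item Choose $G\in\mathcal L(G')$ and a set $T$ of $f-1$ elements. Record $\cl(G\cup T)$ if it is a hyperplane.
\end{enumerate}
By Lemma~\ref{lem:core}, the corank $c$ of $G'$ satisfies $c\le a+1+(c-1)/2$.
So $c\le2a+1$, and $\mathcal L(G')$ is defined.
Each base produces at most $(2a)^{O(a)}n^a$ records.

Fix a cheapest hyperplane $F$.
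Let $G$ be its $\mu$-core, and let $f$ be the corank of $G$.
Then $f\le w(E\setminus G)\le a+\frac12+\mu(f-1)$, so $f-1\le2a$.
Consequently
\[
w(F\setminus G)\le\tfrac14\qquad\text{and}\qquad w(E\setminus G)\le a+\tfrac34.
\]
By~\eqref{eq:average} and Markov's inequality, $|B\setminus G|\le a$ with probability at least $1/(4a+4)$.
We show that every such base records $F$.

Since $B$ spans, we have $f\le a$, and $B\setminus G$ contains a set $B_0$ of $f-1$ elements that is independent modulo $G$.
Put $S:=B\setminus(G\cup B_0)$, so that $|S|\le a-f+1$.
By Lemma~\ref{lem:grow}, the hyperplane
\[
H:=\cl(G\cup B_0)=\cl(G\cup(B\setminus S))
\]
is a choice in step~2.
As $F$ is a heaviest hyperplane, $w(H\setminus G)\le w(F\setminus G)\le\frac14$.
The core $G'$ of $H$ is $\frac12$-strong, so $G'\not\subseteq G$ would give $w(G'\setminus G)\ge\frac12$.
Hence $G'\subseteq G$, and $G\in\mathcal L(G')$ by Lemma~\ref{lem:grow}.
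Finally, $F=\cl(G\cup T)$ for some $T$ of size $f-1$.

This proves the time bound, and averaging over $B$ proves the counting bound.
If $a$ is unknown, try $a=1,2,\ldots$ and stop after the first round that records a hyperplane of cost at most $a+\frac12$.
\end{proof}

Under (F), Lemma~\ref{lem:lp} gives $a\le dp+\frac12$, so the running time is $(2dp)^{O(dp)}n^{dp+O(1)}$.
If $dp$ is an integer, there are $(2dp)^{O(dp)}n^{dp}$ optimal flats at most.

\section{Dense sets in the dual matroid}

From here through Section~\ref{sec:all}, let $d\ge2$ be an integer and let $M$ satisfy (W).
Dualizing Lemma~\ref{lem:minor} gives the following property of every minor $N$ of $M^*$, under any nonnegative weights.
\begin{equation}\label{eq:short}
\text{If $\nu:=|E(N)|-\rk(N)>0$, then $N$ has a circuit of weight at most $d\,w(E(N))/\nu$.}
\end{equation}
We show that if $N$ has polynomially more elements than its rank, then it has many elements inside a flat of rank at most $d-1$.
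For matroids excluding a long line and a clique as minors, Geelen and Whittle~\cite{GW} proved a linear bound on the number of points.
Here long lines are allowed, which is the setting of the open problems in~\cite{Geelen}.
We use~\eqref{eq:short} instead and settle for an almost linear bound.

If $I$ is independent and $e\in\cl(I)$, the \emph{support} of $e$ is the minimal subset of $I$ that spans $e$.

\begin{lemma}\label{lem:support}
There is a constant $K_0=K_0(d)\ge1$ with the following property.
If $I$ is independent in a minor $N$ of $M^*$, then at most $K_0(|I|+1)$ subsets of $I$ of size at most $d$ are supports.
\end{lemma}

\begin{proof}
Fix a $4$-regular graph $\Gamma$ of girth greater than $2d$~\cite{ES}.
By Mader's theorem~\cite{Mader}, there is a constant $\Delta$ such that every graph of average degree at least $\Delta$ contains a subdivision of $\Gamma$.
Join $x,y\in I$ by an edge if they lie in a common support of size at most $d$, and fix an element $e_{xy}$ with such a support.
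The supports being counted are cliques of this graph.
A $D$-degenerate graph on $I$ has at most $2^D|I|+1$ cliques, so it suffices to show that no subgraph has average degree $2^d\Delta$ or more.

Suppose one does.
Let $I'$ contain each of its vertices independently with probability $\frac12$.
Keep an edge $xy$ if the support of $e_{xy}$ meets $I'$ in exactly $\{x,y\}$.
Each edge is kept with probability at least $2^{-d}$.
So for some $I'$, the kept edges contain a subdivision $\Sigma$ of $\Gamma$.

Restrict $N/(I\setminus I')$ to the elements $e_{xy}$ with $xy\in E(\Sigma)$.
The restriction has nullity at least $|E(\Sigma)|-|V(\Sigma)|=|E(\Gamma)|/2$.
In an edge set with a vertex of degree one, the element of the pendant edge is not spanned by the others.
Hence every circuit contains a cycle of $\Sigma$.
Give weight $1$ to one element on each subdivided edge of $\Gamma$, and weight $0$ to the rest.
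The total weight is $|E(\Gamma)|$ and every circuit weighs more than $2d$, contrary to~\eqref{eq:short}.
\end{proof}

\begin{lemma}\label{lem:dense}
For all $m\ge1$ and $\eps>0$ there is a constant $K=K(d,m,\eps)$ with the following property.
Every minor $N$ of $M^*$ with $|E(N)|\ge K(\rk(N)+1)^{1+\eps}$ has a set of $m$ elements of rank at most $d-1$.
\end{lemma}

\begin{proof}
Choose $Q\subseteq E(N)$ to maximize $|Q|/(\rk(Q)+1)^{1+\eps}$, and put $\varrho:=\rk(Q)+1$.
Let $X\subseteq Q$ be a maximal set containing no circuit of size at most $d$.
By~\eqref{eq:short} with unit weights, $|X|\le(d+1)\varrho$.
By maximality, each $e\in Q$ is spanned by a set $h(e)\subseteq X$ of size at most $d-1$.
We will bound $\varrho$ in terms of $d$ and $\eps$.
Since $|Q|\ge K$, for large $K$ some $m$ elements then share the same $h(e)$, which proves the lemma.

Fix $1=u_0>u_1>\cdots>u_{2d}>0$, where each $u_{i+1}\le u_i/2$ is sufficiently small in terms of $u_i$, $d$, and $\eps$.
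Suppose that $\varrho\ge1/u_{2d}$.
Give the elements of $X$ independent uniform labels in $[0,1]$, and let $X_u$ consist of those with label at most $u$.
The integer $\rk(h(e)\mid X_u)$ lies in $[0,d]$ and is monotone in $u$.
So there are consecutive scales $u=u_i$ and $\eta=u_{i+1}$ such that, in expectation, at least half of the elements $e\in Q$ satisfy
\begin{equation}\label{eq:stable}
\rk(h(e)\mid X_\eta)=\rk(h(e)\mid X_u).
\end{equation}

Put $D:=X_\eta$.
Choose, as a function of $D$, a maximal set $h'(e)\subseteq h(e)$ that is independent modulo $D$.
Call $e$ \emph{good} if
\[
\text{(i) $h'(e)$ is independent modulo $X_u\setminus h'(e)$,}\qquad\text{and}\qquad\text{(ii) $h'(e)\subseteq X_u$.}
\]
Equation~\eqref{eq:stable} implies (i).
Given $D$, events (i) and (ii) are independent, and (ii) has probability at least $(u/2)^d$.
With $\theta:=(u/2)^d/4$, the expected number of good elements is therefore at least $2\theta|Q|$.
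So with probability at least $\theta$ there are at least $\theta|Q|$ good elements.
By Markov's inequality, some such outcome also has $|D|\le2(d+1)\eta\varrho/\theta$.
Fix this outcome.

Let $I$ be the union of the sets $h'(e)$ over good $e$.
No element of $I$ is spanned by the rest of $X_u$, so $I$ is independent in $N/D$.
Apply Lemma~\ref{lem:support} to $N/D$.
It shows that the good elements are covered by at most $K_0\varrho$ flats $\cl(D\cup J)$ with $|J|\le d$.
Assign each good element to one of these flats.
Let $Q'$ consist of the elements assigned to the $\lceil\eta\varrho\rceil$ most popular ones.
As $\eta\varrho\ge1$,
\[
|Q'|\ge\frac{\theta\eta}{K_0}|Q|,\qquad \rk(Q')+1\le|D|+2d\eta\varrho+1\le\frac{(4d+3)\eta}{\theta}\,\varrho.
\]
The choice of $Q$ forces $\theta\eta/K_0\le((4d+3)\eta/\theta)^{1+\eps}$.
This fails when $\eta$ is small enough in terms of $u$, $d$, and $\eps$.
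Hence $\varrho<1/u_{2d}$.
\end{proof}

\section{Rank-\texorpdfstring{$p$}{p} reduction with bounded weighted ratio}
\label{sec:all}

\begin{theorem}\label{thm:all}
Fix integers $d\ge2$ and $p\ge1$, and let $M$ satisfy \textup{(W)}.
For all positive weights, $M$ has $O(r^{p+d}n^{d-1})$ optimal flats.
Given $d$, they can be listed in $O(r^{p+d}n^{d+O(1)})$ time with probability at least $\frac12$, and deterministically in $O(r^pn^{O(d^2)})$ time.
The leading constants depend only on $p$ and $d$.
\end{theorem}

Throughout this section, implied constants may depend on $p$, $d$, and $\eps$.
For the analysis, scale the weights so that
\[
\lambda_p=p+d-\tfrac12.
\]
Call a set \emph{light} if its weight is at most $1$.
Since $\lambda_p^*\ge p/d$, the random base $B$ of Lemma~\ref{lem:lp} satisfies
\begin{equation}\label{eq:corank}
r-\rk(E\setminus A)\le\Ex|B\cap A|\le p+d\,w(A)\qquad\text{for every }A\subseteq E.
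\end{equation}
Give each element $e$ an independent exponential clock $\tau_e$ of rate $w_e$, and put $S_t:=\{e:\tau_e\le t\}$.
Contracting $S_t$ as $t$ grows is the random contraction algorithm.

Inequality~\eqref{eq:corank} only shows that the corank of $S_t$ decays at rate $1/d$.
We show that the rate is in fact almost $1$.
A slower decay would produce many light cocircuits after the deletion of a set of small weight, and Lemma~\ref{lem:dense} rules this out.

\subsection{Light cocircuits}

We first treat cocircuits that are fundamental with respect to a common base.

\begin{lemma}\label{lem:fund}
Let $\eps>0$ and $Y\subseteq E$, and let $J$ be a base of $M\setminus Y$.
Then $O(r^\eps(w(Y)+1))$ elements of $J$ have a light fundamental cocircuit in $M\setminus Y$.
\end{lemma}

\begin{proof}
Let $X$ be the set of these elements.
Extend $J$ to a base $J^+$ of $M$, and put $m:=p+d-1$.
Let $Z:=S_t\cap Y$ with $t:=4(m+1)\ln(4(m+1)r^m)$.
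For each $m$-element set $T\subseteq X$, put $H_T:=\cl((J^+\setminus T)\cup Z)$.
Every element outside $H_T\cup Y$ lies in the fundamental cocircuit of a member of $T$.
So $H_T$ costs at most $m+w(Y\setminus H_T)$.

Split $[0,t]$ into $m+1$ equal intervals.
As the elements of $Z$ arrive, the flat $H_T$ grows at most $m$ times.
If $w(Y\setminus H_T)>\frac14$ at the end, then during some interval more than $\frac14$ of the weight of $Y$ lay outside the flat and none of it arrived.
This has probability at most $(m+1)e^{-t/(4(m+1))}=1/(4r^m)$.
Also $\Ex|Z|\le t\,w(Y)$.
We can therefore fix $Z$ with $|Z|\le2t\,w(Y)$ such that every $H_T$ costs at most $m+\frac14<\lambda_p$.
In particular, every $H_T$ has corank less than $p$.

Let $N$ be the dual of the restriction of $M/((J^+\setminus X)\cup Z)$ to $X$.
Its rank is at most $\min\{|Z|,r\}$, and the corank of $H_T$ equals $|T|-\rk_N(T)$.
So no $m$ elements of $N$ have rank at most $d-1$.
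Lemma~\ref{lem:dense}, applied with $\eps/2$, gives $|X|=O((|Z|+1)r^{\eps/2})$.
Since $t=O(\log 2r)$, the lemma follows.
\end{proof}

Next we drop the assumption that the cocircuits are fundamental.
Put $j:=2(p+d)$.
Given a base $B$ of $M$, call a light set \emph{short} if it has at most $j$ elements in $B$.

\begin{lemma}\label{lem:union}
Let $\eps>0$, let $B$ be a base of $M$, and let $Y$ be the complement of a flat.
Let $U$ be the union of the short cocircuits of $M\setminus Y$.
Then $|B\cap U|=O(r^\eps y)$, where $y:=w(Y)+|B\cap Y|+1$.
\end{lemma}

\begin{proof}
Take a minimal family $P_1,\ldots,P_\ell$ of short cocircuits covering $B\cap U$, and put $T_i:=P_i\cap B$.
Then $|B\cap U|\le j\ell$, and each $T_i$ has an element $b_i$ that lies in no other member of the family.
Let $K_1\ge1$ be the constant of Lemma~\ref{lem:fund} for the exponent $\delta:=\eps/(4j)$.
Put $\Lambda:=2K_1r^\delta$ and $\Theta:=8(2j+1)\Lambda$.

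\emph{Choosing a subfamily.}
Give the indices independent uniform labels $\xi_i\in[0,1]$.
Let $A_i(u)$ be the union of $Y$ and all $P_l$ with $l\ne i$ and $\xi_l\le u$.
Define
\[
\phi_i(u):=|T_i\cap A_i(u)|+\rk\bigl(T_i\mid E\setminus(P_i\cup A_i(u))\bigr).
\]
Both terms are integers in $[0,j]$, are nondecreasing in $u$, and do not depend on $\xi_i$.
Hence among $1,\Theta^{-1},\ldots,\Theta^{-4j}$ there are consecutive scales $u$ and $\eta=u/\Theta$ for which $\phi_i(u)=\phi_i(\eta)$ holds for at least $\ell/2$ indices in expectation.
Call $i$ \emph{good} if this equality holds and $\eta<\xi_i\le u$.
The number $g$ of good indices satisfies $\Ex g\ge u\ell/4$.

Let $D$ be the union of $Y$ and all $P_l$ with $\xi_l\le\eta$.
Let $A$ be the union of $D$ and all good $P_i$.
For good $i$, choose a maximal set $X_i\subseteq T_i\setminus D$ that is independent modulo $E\setminus(P_i\cup D)$.
It is nonempty, because $E\setminus(P_i\cup Y)$ is a flat that misses $b_i$.
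The first term of $\phi_i$ shows that $X_i$ avoids every other good $P_l$.
The second term shows that
\[
\rk(T_i\mid E\setminus A)=\rk(T_i\mid E\setminus(P_i\cup D)).
\]
By submodularity, the same equality holds for every subset of $T_i$.
Hence $X_i$ spans $T_i\setminus D$ modulo $E\setminus A$.

Let $X$ be the union of the sets $X_i$.
Then $X$ is independent modulo $E\setminus A$, and $(E\setminus A)\cup X\cup(B\cap D)$ spans $B$.
So $(E\setminus A)\cup X$ has corank at most $|B\cap D|$.

\emph{Choosing a base.}
Let $Y'$ consist of $D$ and all elements that lie in more than $\Lambda$ good cocircuits.
Then $w(Y')\le w(D)+g/\Lambda$, and $X$ avoids $Y'$.
Extend the union of $X$ and a base of $E\setminus A$ to a base $J$ of $M\setminus Y'$.
This adds at most $|B\cap D|$ elements, and these meet at most $\Lambda|B\cap D|$ good cocircuits.

Take any other good $i$ and any $x\in X_i$.
The set $(E\setminus(P_i\cup D))\cup(X_i-x)$ does not span $x$, and it contains both $J-x$ and $E\setminus(Y'\cup P_i)$.
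So the fundamental cocircuit of $x$ in $M\setminus Y'$ lies in $P_i$, and is light.
Lemma~\ref{lem:fund} gives
\[
g-\Lambda|B\cap D|\le\tfrac\Lambda2\bigl(w(D)+g/\Lambda+1\bigr),
\qquad\text{that is,}\qquad g\le\Lambda\bigl(2|B\cap D|+w(D)+1\bigr).
\]
Taking expectations,
\[
u\ell/4\le\Lambda\bigl(2y+(2j+1)\eta\ell\bigr)=2\Lambda y+u\ell/8.
\]
Therefore $\ell\le16\Lambda y/u\le\Theta^{4j}y=O(r^\eps y)$.
\end{proof}

\subsection{Random contraction}

\begin{lemma}\label{lem:decay}
For $0<\eps\le\frac12$, the expected corank of $S_t$ at time $t=(1+3\eps)\ln r$ is $O(1)$.
\end{lemma}

\begin{proof}
We may assume that $r$ is large.
Put $Y_t:=E\setminus\cl(S_t)$ and $W(t):=\Ex\,w(Y_t)$.
For $e\in Y_t$, let $P_t(e):=\cl(S_t+e)\setminus\cl(S_t)$ be its parallel class in $M/S_t$.
Let $L(t)$ be the expected weight of the elements $e\in Y_t$ for which $P_t(e)$ is light.
The arrival of $e$ removes $P_t(e)$ from $Y_t$, so
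\begin{equation}\label{eq:ode}
W'(t)=-\Ex\sum_{e\in Y_t}w_e\,w(P_t(e))\le-W(t)+L(t).
\end{equation}
We claim that $L(t)=O((W(t)+1)/t)$ for $t\ge t_0:=\eps\ln r$.

Draw the base $B$ of~\eqref{eq:corank} independently of the clocks.
By Markov's inequality, any given light set is short with probability at least $\frac12$.
Let $\mathcal E_e$ be the event that $e\notin\cl(S_t-e)$ and that $\cl(S_t+e)\setminus\cl(S_t-e)$ is short.
This event does not depend on $\tau_e$.
Let $X$ be the set of $e$ for which $\mathcal E_e$ holds and $t/2<\tau_e\le t$.
We estimate $\Ex|X|$ in two ways.

The first is a count of pivotal elements, as in Russo's formula~\cite{Russo}:
\[
\Pr[e\in X]=(e^{-w_et/2}-e^{-w_et})\Pr[\mathcal E_e]\ge\frac{w_et}2\Pr[\tau_e>t\text{ and }\mathcal E_e].
\]
The last event says that $e\in Y_t$ and $P_t(e)$ is short.
Summing over $e$ gives $\Ex|X|\ge tL(t)/4$.

For the second, fix $B$ and a flat $G$.
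Put $Y:=E\setminus G$, and let $U$ and $y$ be as in Lemma~\ref{lem:union}.
Define
\[
H_s:=\cl\bigl((G\setminus U)\cup(S_s\cap G)\bigr),\qquad q(s):=\rk(G)-\rk(H_s).
\]
Suppose $\cl(S_t)=G$.
For $x\in X$, the set $G\setminus\cl(S_t-x)$ is a short cocircuit of $M|G$ that meets $S_t$ only in $x$.
Thus $X$ is independent modulo $H_{t/2}$, and $|X|\le q(t/2)$.

The event $\cl(S_t)=G$ says that $S_t$ avoids $Y$ and that $S_t\cap G$ spans $G$.
The first condition does not involve the clocks of $G$.
The second is decreasing in those clocks, while $q(t/2)$ is increasing in them.
By Harris's inequality~\cite{Harris}, monotone functions of independent variables in opposite directions are negatively correlated.
Hence
\[
\Ex\bigl[\,|X|\bigm|B,\ \cl(S_t)=G\,\bigr]\le\Ex\,q(t/2),
\]
where on the right the clocks are not conditioned.

The process $q(s)$ drops by one at rate $w(G\setminus H_s)$.
By~\eqref{eq:corank}, this rate is at least $(q(s)-p)/d-w(Y)$.
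It follows that
\[
\Ex\,q(t/2)\le q(0)e^{-t/(2d)}+p+d\,w(Y).
\]
Lemma~\ref{lem:union} gives $q(0)\le|B\cap U|+|B\cap Y|=O(r^{\eps/(2d)}y)$.
For $t\ge t_0$, the bound on $\Ex\,q(t/2)$ is therefore $O(y)$.
Averaging over $B$ and $G$ with~\eqref{eq:corank} gives $\Ex|X|=O(W(t)+1)$, which proves the claim.

For large $r$, the claim and~\eqref{eq:ode} give $W'(t)\le-(1-\eps)W(t)+\eps$ for $t\ge t_0$.
The rank of $S_t$ rises at rate $w(Y_t)$, and $W$ is nonincreasing, so $W(t_0)\le r/t_0\le r$.
Hence $W(t)\le re^{-(1-\eps)(t-t_0)}+1$, which is at most $2$ when $t=(1+3\eps)\ln r$.
By~\eqref{eq:corank}, the expected corank is then at most $p+2d$.
\end{proof}

\begin{proposition}\label{prop:strong}
Fix $\mu>0$.
There is a time $t$ such that $\Pr[\cl(S_t)=G]=\Omega(r^{-p-d})$ for every $\mu$-strong flat $G$ of cost at most $p+d-\frac14$.
In particular, there are $O(r^{p+d})$ such flats.
Here the constants also depend on $\mu$.
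\end{proposition}

\begin{proof}
Put $\eps:=1/(24(p+d))$ and $t_1:=(1+3\eps)\ln r$.
We have
\[
\rk(G)-\rk(S_{t_1}\cap G)\le r-\rk(S_{t_1})+|S_{t_1}\setminus G|.
\]
By Lemma~\ref{lem:decay}, the expectation of the right side is at most $K_2\ln 2r$ for a constant $K_2\ge1$.
Since $G$ is $\mu$-strong, the expectation of $\rk(G)-\rk(S_t\cap G)$ decays exponentially at rate at least $\mu$.
So at time $t:=t_1+\mu^{-1}\ln(2K_2\ln2r)$, the set $S_t\cap G$ spans $G$ with probability at least $\frac12$.
Independently, $S_t$ avoids $E\setminus G$ with probability at least
\[
e^{-(p+d-1/4)t}\ge r^{-(p+d-1/8)}(2K_2\ln2r)^{-(p+d)/\mu}=\Omega(r^{-p-d}).\qedhere
\]
\end{proof}

\subsection{Enumeration}

An optimal flat need not be strong, but it is close to its core.
Put
\[
\mu:=\frac{\lambda_p^*}{4d(p+d)(d+1)^p}.
\]
This value is computable and scales with the weights.
In our scaling, it lies between a positive constant and $1/(4d(d+1)^p)$.
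From now on, $F^\circ$ denotes the $\mu$-core of $F$.

\begin{lemma}\label{lem:close}
If $F$ is an optimal flat, then $\rk(F)-\rk(F^\circ)\le d-1$, and $F^\circ$ costs at most $\lambda_p+\mu d\le p+d-\frac14$.
\end{lemma}

\begin{proof}
Put $c:=\rk(F)-\rk(F^\circ)$, so that $w(F\setminus F^\circ)\le\mu c$.
By~\eqref{eq:corank}, $c\le d(\lambda_p+\mu c)$, and hence $c\le2d\lambda_p$.
Suppose $c\ge d$.
Starting from $M/F^\circ$, delete a minimum-weight cocircuit $p$ times.
Each deletion takes place at rank at least $d+1$, so by Lemma~\ref{lem:minor} it leaves at least a $1/(d+1)$ fraction of the weight.
We obtain a flat $F'\supseteq F^\circ$ of corank $p$ with
\[
w(F'\setminus F^\circ)\ge(d+1)^{-p}\lambda_p>2d\mu\lambda_p\ge w(F\setminus F^\circ).
\]
This contradicts the optimality of $F$.
So $c\le d-1$, and the cost bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
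A \emph{completion} of a flat $G$ is a flat of corank $p$ of the form $\cl(G\cup T)$ with $|T|\le d-1$.
By Lemma~\ref{lem:close}, every optimal flat is a completion of one of the $O(r^{p+d})$ flats in Proposition~\ref{prop:strong}.
This proves the counting bound.
For the randomized algorithm, run random contraction $O(r^{p+d}\log2r)$ times.
Compute the completions of every flat $\cl(S_t)$ that occurs, and return the cheapest ones.

For the deterministic algorithm, we define the \emph{children} of a $\mu$-strong flat $G$.
For each $1\le q\le\min\{\rk(G),p+d\}$, apply Lemma~\ref{lem:lp} to rank-$q$ reduction in $M|G$.
For each base $B$ in the support, and each hyperplane $H$ of $M|G$ with $|B\setminus H|\le2d^2$, the core $H^\circ$ is a child.
Such an $H$ is spanned by $B\cap H$ and fewer than $2d^2$ further elements.
So the children are computable in $O(n^{O(d^2)})$ time.

We claim that if $F$ is optimal and $G\supsetneq F^\circ$, then some child of $G$ contains $F^\circ$.
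Put $A:=G\setminus F^\circ$ and $q:=\rk(G)-\rk(F^\circ)\le p+d$.
Every flat inside $G$ of rank $\rk(F^\circ)$ costs at least $\lambda_p(M)$.
By Lemma~\ref{lem:close}, and because $G$ is $\mu$-strong,
\[
w(A)\le\lambda_q(M|G)+\mu d\le(1+d/q)\,\lambda_q(M|G).
\]
By Lemma~\ref{lem:lp}, some base $B$ in the support has $|B\cap A|\le d(q+d)$.
Apply Lemma~\ref{lem:minor} to $(M|G)/F^\circ$, with weight $1$ on $B$ and $0$ elsewhere.
We get a cocircuit $C\subseteq A$ with
\[
|B\cap C|\le\min\{1,d/q\}\cdot d(q+d)\le2d^2.
\]
The core of $G\setminus C$ is a child of $G$, and it contains $F^\circ$ by Lemma~\ref{lem:core}.
This proves the claim.

The algorithm starts by generating the core of $E$, which contains every $F^\circ$.
It repeatedly processes the cheapest generated flat that has not been processed, by recording its completions and generating its children.
Let $\lambda$ be the least cost of a completion recorded so far, initially $\infty$.
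The algorithm stops when no unprocessed flat costs at most $\lambda+\mu d$, and it returns the completions of cost $\lambda$.

Fix an optimal flat $F$.
Until $F^\circ$ has been processed, the claim shows that a minimal generated flat containing $F^\circ$ is unprocessed.
That flat costs at most $\lambda_p+\mu d$.
So the algorithm does not stop before processing $F^\circ$, and from then on $\lambda=\lambda_p$.
It therefore returns all optimal flats, and every flat it processes costs at most $\lambda_p+\mu d$.
By Proposition~\ref{prop:strong}, it processes $O(r^{p+d})$ flats, which gives the time bound.
\end{proof}

Quasi-graphic matroids satisfy (W) with $d=2$~\cite{CXZ}.
They therefore have $O(r^{p+2}n)$ optimal solutions, which can be listed deterministically in $r^pn^{O(1)}$ time for fixed $p$.

\appendix

\section{Sharpness of the exponents}
\label{app:sharp}

Throughout this appendix, fix integers $d\ge2$ and $p\ge1$.
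Rank-$p$ reduction is taken with unit weights.

\begin{proposition}
For infinitely many $n$, some $n$-element matroid satisfying \textup{(F)} has $\binom n{dp}$ optimal flats.
Every algorithm that solves rank-$p$ reduction under \textup{(F)} with probability at least $\frac23$ needs $\Omega(n^{(d-1)p})$ independence queries in the worst case.
\end{proposition}

\begin{proof}
Suppose each element of a matroid lies in a cocircuit of size at most $d$.
Then the same holds in every restriction.
Strength is at least $1$ under unit weights, so the matroid satisfies (F).

Let $N_0$ be the direct sum of $m\ge dp$ circuits of size $d$, called \emph{blocks}, and write $\rk_0$ for its rank function.
Put $n:=dm$ and $R:=(d-1)p$.
Let $M$ be the dual of the truncation of $N_0$ to rank $R$.
In $M^*$, each element is spanned by the rest of its block, so $M$ satisfies (F).
Deleting $A$ lowers the rank of $M$ by the nullity of $A$ in $M^*$.
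This nullity is $\max\{|A|-R,\,b(A)\}$, where $b(A)$ counts the blocks inside $A$.
It is at least $p$ exactly when $|A|\ge dp$.
So $\lambda_p(M)=dp$, and all sets of that size are optimal solutions.

Now choose $dp-1$ blocks uniformly at random, and let $H$ contain one element from each.
Add $p$ elements freely to the flat of $N_0$ spanned by $H$, contract them, and truncate to rank $R$.
The result has rank function
\[
A\mapsto\min\{\rk_0(A),\ \rk_0(A\cup H)-p,\ R\}.
\]
Let $M_H$ be its dual.
It satisfies (F) for the same reason as $M$.
Since $H$ has nullity $p$ in $M_H^*$, we have $\lambda_p(M_H)\le dp-1$.

A query about $E\setminus A$ asks whether $A$ has rank $R$ in the dual.
The answers for $M$ and $M_H$ differ only if $\rk_0(A)\ge R$ and $\rk_0(A\cup H)\le|H|$.
In that case $H$ spans $A$ in $N_0$, so $A$ meets at least $R$ blocks and all of them were chosen.
For a fixed query, this has probability at most $\binom{dp}R/\binom mR$.
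Hence distinguishing $M$ from $M_H$ with constant advantage takes $\Omega(n^R)$ queries.
\end{proof}

In particular, Theorem~\ref{thm:all} fails if (W) is weakened to (F).

\begin{proposition}
For $n\ge p+d-1$, the uniform matroid $U_{n-d+1,n}$ satisfies \textup{(W)} and has $\binom n{p+d-1}$ optimal flats.
\end{proposition}

\begin{proof}
The flats of corank $c\ge1$ are the complements of the sets of size $c+d-1$, which gives the count.
Under any weights, the $d$ lightest elements of such a set form a cocircuit.
They carry at most a fraction $d/(c+d-1)\le d/c$ of the weight of the set.
Minimizing over proper flats gives $\lambda_w\le d\,\sigma_w$.
\end{proof}

\end{document}
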